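\documentclass[11pt,letterpaper]{amsart}
\usepackage[top=3.75cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fS{\mathfrak{S}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\NS}{NS}

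\title[Monodromy of two Lagrangian fibrations]{The monodromy of two Lagrangian fibrations on hyper-K\"ahler varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two Lagrangian fibrations on a hyper-K\"ahler variety of $K3^{[n]}$-type, whose classes have pairing $d$, define a map of degree $n!\,d^n$ to $\PP^n\times\PP^n$. We determine the monodromy group of the general such map under a primitivity condition in the Markman-Mukai lattice, which is automatic when $d$ is prime to $2n-2$. It is the full symmetric group for $d\geq 3$ and a Weyl group of type $D$ for $d=2$.

For fourfolds with pairing $3$ the group is $\fS_{18}$. This answers a question of Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties in this paper are complex. Consider a hyper-K\"ahler variety $X$ of $K3^{[n]}$-type, $n\geq2$, with Beauville-Bogomolov-Fujiki form $q$. Suppose that $X$ has two Lagrangian fibrations $\pi_1,\pi_2:X\to\PP^n$ whose classes $f_i=c_1(\pi_i^*\cO(1))$ are not proportional. We call $(X,\pi_1,\pi_2)$ a \emph{Lagrangian pair}, and $d=q(f_1,f_2)>0$ its \emph{pairing}. By the Fujiki relation, the product map
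\[
(\pi_1,\pi_2):X\longrightarrow \PP^n\times\PP^n
\]
is generically finite of degree
\[
N=n!\,d^n.
\]
Its monodromy group, a subgroup of $\fS_N$, describes how the $N$ intersection points of a fibre of $\pi_1$ and a fibre of $\pi_2$ are permuted when the two fibres move. Such transverse fibrations underlie the derived equivalences constructed in \cite{KK23,HS26}.

The simplest example is the Hilbert scheme $S^{[n]}$ of a $K3$ surface with two elliptic fibrations. Here the product map factors through the symmetric product of $\PP^1\times\PP^1$, so the monodromy group is imprimitive. Another example is the general double EPW quartic \cite[Section 3.1]{IKKR17}, for which $n=d=2$. Its product map has degree $8$ and is invariant under the covering involution, so the group is again imprimitive. Starting from this last observation, Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder raise the following question in their list of open problems \cite{EHKMPS26}.

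\begin{question}\label{q:main}
Can the monodromy group be the full symmetric group when the pairing is $3$?
\end{question}

We show that it can, in every dimension and for every pairing $d\geq3$.

To state the results we need one lattice-theoretic notion. Let $M\subset H^2(X,\ZZ)$ be the saturation of $\ZZ f_1+\ZZ f_2$. The lattice $H^2(X,\ZZ)$ is the orthogonal complement of a primitive vector $v$ in the Markman-Mukai lattice $L(X)$. We say that the pair is \emph{split} if
\[
\ZZ v\oplus M\subset L(X)
\]
is a primitive sublattice. Split pairs exist for all $n\geq2$ and $d\geq2$, and every pair with $\gcd(d,2n-2)=1$ is split. The value $d=1$ never occurs. See Lemma \ref{lem:M} and Example \ref{ex:hilb}.

The local deformation space of a Lagrangian pair is smooth of dimension $19$. The first step identifies the deformation classes of split pairs.

\begin{theorem}\label{thm:lattice}
A split Lagrangian pair can be deformed, through Lagrangian pairs, to the pair on $S^{[n]}$ induced by the two elliptic fibrations of a $K3$ surface $S$ with $\NS(S)\cong M$. On a very general deformation, the class $f_1+f_2$ is ample.
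\end{theorem}

By a \emph{general} deformation we mean one outside a nowhere dense closed analytic subset of the local deformation space. We view the Weyl group $W(D_m)$ as a subgroup of $\fS_{2m}$ through its action on $\{\pm e_1,\dots,\pm e_m\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
The monodromy group of a general deformation of a split Lagrangian pair with pairing $d$ is
\[
G_{n,d}:=\begin{cases}\fS_N & \text{if } d\geq3,\\ W(D_{N/2}) & \text{if } d=2.\end{cases}
\]
For such a deformation, the restriction of either fibration to a general fibre of the other also has monodromy group $G_{n,d}$.
\end{theorem}

In dimension four this settles Question \ref{q:main}, and it also determines the group in the example behind the question.

\begin{corollary}\label{cor:four}
For a general fourfold of $K3^{[2]}$-type with two Lagrangian fibrations of pairing $3$, the product map to $\PP^2\times\PP^2$ has monodromy group $\fS_{18}$. For a general double EPW quartic, the monodromy group is $W(D_4)$, of order $192$.
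\end{corollary}

We know of no earlier Lagrangian pair of dimension at least four with full symmetric monodromy. Pairs which are not split are not treated here.

As in Harris's method \cite{Har79}, the main task is to find a transposition. On $S^{[n]}$, all $N$ sheets come together in pairs over a single divisor of $\PP^n\times\PP^n$. We deform $S^{[n]}$ in the direction dual to the exceptional divisor, which was studied by Hitchin \cite{Hit12}, and prove that for $d\geq3$ the resulting $N/2$ branch divisors all move apart (Theorem \ref{thm:branch}). The local model for a collision of two points is the Calogero-Moser space of two particles \cite{Wil98}. Calogero-Moser spaces have a finite map analogous to our product map, whose Galois group was introduced by Bonnaf\'e and Rouquier \cite{BR17}; we do not use results about that group. In the compact setting the coupling constant of the local model varies with the point of $S$ where the collision takes place, and this variation distinguishes $d\geq3$ from $d=2$.

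\section{Lattice-theoretical reduction}\label{sec:lattice}
This section reduces Theorem \ref{thm:main} to a statement about small deformations of Hilbert schemes.

\subsection{Known results}\label{subsec:known}
We use the following facts about manifolds of $K3^{[n]}$-type.
\begin{enumerate}
\item There is an extension of lattices and Hodge structures $H^2(X,\ZZ)=v^\perp\subset L(X)$, where $L(X)$ is even unimodular of signature $(4,20)$ and $v$ is a primitive Hodge class of square $2n-2$. For $X=S^{[n]}$ it is the Mukai lattice $\widetilde H(S,\ZZ)$ with $v=(1,0,1-n)$. The parallel transport operators $H^2(X,\ZZ)\to H^2(X',\ZZ)$ are the orientation-preserving isometries which extend to $L(X)\to L(X')$. See \cite[Corollary 9.5, Theorem 9.8]{Mar11}.
\item If $h$ is ample on $X$, then the Mori cone is generated by the positive cone and by the projections to $v^\perp$ of the integral Hodge classes $a\in L(X)$ with $a^2\geq-2$, $|(a,v)|\leq v^2/2$ and $(a,h)>0$. See \cite[Theorem 1]{BHT15}.
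\item A divisor class is the pullback of $\cO(1)$ under a Lagrangian fibration $X\to\PP^n$ if and only if it is nef, primitive and isotropic \cite{Mar14,Mat17,Wie16}. The fibration then extends over the locus in the Kuranishi space where its class remains of type $(1,1)$ \cite{Mat16}.
\end{enumerate}
By (3), the local deformation space of a Lagrangian pair is the locus $\Def(X,M)\subset\Def(X)$ where $M$ remains of type $(1,1)$.

\subsection{The lattice of a Lagrangian pair}
\begin{lemma}\label{lem:M}
Let $(X,\pi_1,\pi_2)$ be a Lagrangian pair.
\begin{enumerate}
\item The lattice $M$ has no vector of square $-2$. In particular $d\geq2$.
\item If $M^\vee/M$ is killed by $2$, then $d=2$.
\item The pair is split if $\gcd(d,2n-2)=1$, and also if $n=d=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $e\in M$ has square $-2$. Then $q(e,f_1)$ and $q(e,f_2)$ have opposite signs. By Subsection \ref{subsec:known}(2), one of $\pm e$ lies in the Mori cone, so $f_1$ and $f_2$ cannot both be nef. If $d=1$, then $f_1-f_2$ would be such a vector.

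(2) Complete $f_1$ to a basis $f_1,e$ of $M$ and put $k=|q(f_1,e)|$. The group $M^\vee/M$ has order $k^2$ and is generated by two elements, so $k\leq2$. Adding multiples of $f_1$ to $e$ changes $q(e)$ by arbitrary multiples of $2k$. By (1) we must have $k=2$ and $q(e)\equiv0\pmod 4$. Thus $M\cong U(2)$, and since $f_1,f_2$ are primitive and isotropic, $d=2$.

(3) Let $M'$ be the saturation of $\ZZ v\oplus M$ in $L(X)$. Both summands are primitive, so $M'/(\ZZ v\oplus M)$ embeds in each of their discriminant groups. The first has order $2n-2$ and the order of the second divides $d^2$. This proves the first assertion. If $d=2$, then $M=\ZZ f_1+\ZZ f_2\cong U(2)$, because a proper even overlattice is isomorphic to $U$ and violates (1). If moreover $n=2$ and the pair is not split, then $(v+x)/2\in L(X)$ for some $x\in M$. But $q(x)\in4\ZZ$, so the square $(2+q(x))/4$ is not an integer.
\end{proof}

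\begin{example}\label{ex:hilb}
Let $M$ be an even lattice of rank two without vectors of square $-2$, and let $f_1,f_2\in M$ be primitive isotropic vectors with product $d>0$. For instance, take $M=U(d)$ with $d\geq2$. There is a $K3$ surface $S$ with $\NS(S)=M$. Its nef cone is the closure of its positive cone. Hence, after a common change of sign, $f_1$ and $f_2$ define genus one fibrations
\[
s,t:S\to\PP^1 .
\]
Their fibres are integral, as $S$ has no $(-2)$-curves and a genus one fibration on a $K3$ surface has no multiple fibres. Pushing forward cycles gives two Lagrangian fibrations
\[
S^{[n]}\longrightarrow S^{(n)}\longrightarrow(\PP^1)^{(n)}=\PP^n
\]
with classes $f_1,f_2\in H^2(S,\ZZ)\subset H^2(S^{[n]},\ZZ)$. This is a split pair with pairing $d$.
\end{example}

\subsection{Monodromy in families}
We record a standard semicontinuity statement.

\begin{lemma}\label{lem:generic}
Let $V$ be a connected projective manifold, $T$ a complex manifold, and $D\subset V\times T$ a closed analytic subset containing no fibre $V\times\{\tau\}$. Given a finite covering space of the complement of $D$, let $G_\tau$ be the monodromy group of its restriction over $\tau\in T$. Every $\tau_0\in T$ has a connected neighbourhood on which
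\begin{enumerate}
\item $G_{\tau_0}\subset G_\tau$ for all $\tau$, the fibres over a fixed base point being identified by continuity;
\item $G_\tau$ is independent of $\tau$, up to conjugacy, outside a nowhere dense closed analytic subset.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G_{\tau_0}$ is generated by finitely many loops, and these avoid $D_\tau$ for $\tau$ near $\tau_0$. This gives (1). For (2), choose an analytic Whitney stratification of $V\times T$ compatible with $D$. Locally on $T$, every stratum is submersive over the complement of a nowhere dense closed analytic subset. This complement is connected, and over it the pair $(V\times T,D)$ is topologically locally trivial by Thom's first isotopy lemma \cite[Part I, Chapter 1]{GM88}.
\end{proof}

We call the group in (2) the \emph{generic group} at $\tau_0$. Up to conjugacy it contains $G_{\tau_0}$ and is locally constant in $\tau_0$. The lemma applies to a family of Lagrangian pairs, with $D$ the set of critical values of the product map.

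\subsection{Proof of Theorem \ref{thm:lattice}}
Let $(X,\pi_1,\pi_2)$ be split, and let $S$ be the surface attached to $M$ in Example \ref{ex:hilb}.

We first move $\ZZ v\oplus M$ into standard position by James's theorem, as Zhang does for a sublattice of rank two in \cite[Section 3.6]{Zha25}. The lattice $\ZZ v\oplus M$ has rank three and is embedded primitively in both $L(X)$ and $\widetilde H(S,\ZZ)$. By \cite{Jam68} (see also \cite[Chapter 14, Corollary 1.9]{Huy16}), the two embeddings differ by an isometry $L(X)\to\widetilde H(S,\ZZ)$. The transcendental lattice $T(S)$ contains a hyperbolic plane, since $M$ embeds primitively in $U^{\oplus2}$ and its primitive embedding in the $K3$ lattice is unique. Composing if necessary with the reflection in a vector of $T(S)$ of square $2$, we may assume that the induced isometry
\[
H^2(X,\ZZ)\longrightarrow H^2(S^{[n]},\ZZ)
\]
preserves orientations. It is then a parallel transport operator which respects $f_1$ and $f_2$.

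We can therefore mark $X$ and $S^{[n]}$ so that they lie in the same connected component $\mathfrak M$ of the moduli space of marked manifolds and have the same marked classes $f_1,f_2$. Let $\mathfrak N\subset\mathfrak M$ be the set of points at which $f_1$ and $f_2$ are the classes of Lagrangian fibrations over $\PP^n$. We show that $\mathfrak N$ is connected.

The period domain of $M^\perp$ has two components. For a point of $\mathfrak M$ with period in this domain, $f_1+f_2$ lies in the positive cone precisely when the period lies in one fixed component $\Omega$; see \cite[Section 4]{Mar11}. By Subsection \ref{subsec:known}(3), the period map $\mathfrak N\to\Omega$ is a local isomorphism. Let $\Omega^\circ\subset\Omega$ be the set of periods with N\'eron-Severi lattice exactly $M$. It is the complement of countably many hypersurfaces, so it is connected and dense.

Let $X'\in\mathfrak M$ have its period in $\Omega^\circ$. It is projective, and by splitness the integral Hodge classes of $L(X')$ form the lattice $\ZZ v\oplus M$. A class $a$ as in Subsection \ref{subsec:known}(2) must then lie in $M$, and $a^2\geq0$ by Lemma \ref{lem:M}(1). So the nef cone of $X'$ is the closure of the positive cone. In particular $f_1+f_2$ is ample, both $f_i$ are nef, and $X'\in\mathfrak N$. By the surjectivity of the period map and the Torelli theorem \cite[Theorems 1.3 and 2.2]{Mar11}, there is exactly one such $X'$ over each point of $\Omega^\circ$. The preimage of $\Omega^\circ$ in $\mathfrak N$ is thus homeomorphic to $\Omega^\circ$. It is dense, so $\mathfrak N$ is connected.\qed

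\section{Simple branching via the Hilbert-Chow contraction}\label{sec:branch}
Fix $S,s,t$ as in Example \ref{ex:hilb}, and a holomorphic symplectic form $\sigma$ on $S$. We construct a one-parameter deformation of the pair on $S^{[n]}$ and determine which of its branch divisors can coincide.

\subsection{The Poisson bracket of the two fibrations}
Since $f_1+f_2$ is ample on $S$, the map
\[
p=(s,t):S\to\PP^1\times\PP^1
\]
is finite of degree $d$. The fibres of $s$ and $t$ are reduced, so the branch curve $B$ of $p$ contains no line of either ruling. If $d=2$, let $\iota$ be the covering involution and put $I=\{1,\iota\}$. If $d\geq3$, put $I=\{1\}$.

Regard $s$ and $t$ as rational functions, and define $j\in\CC(S)$ by
\[
ds\wedge dt=j\,\sigma .
\]

\begin{lemma}\label{lem:bracket}
Let $x\in S$ be general. If $p(x')=p(x)$ and $j(x')^2=j(x)^2$, then $x'\in Ix$.
\end{lemma}
\begin{proof}
We may assume $d\geq3$. Let $S'$ be the normalization of $\PP^1\times\PP^1$ in the field $\CC(s,t,j^2)$. We must show that the finite map $S\to S'$ has degree one.

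The form $\sigma^{\otimes2}=(ds\wedge dt)^{\otimes2}/j^2$ is the pullback of a rational bicanonical form on $S'$. Suppose this form has order $m$ along a prime divisor of $S'$. Any ramification index $e$ above that divisor satisfies $em+2(e-1)=0$, so all these indices are equal. By Abhyankar's lemma, the normalization of each two-dimensional component of $S\times_{S'}S$ is unramified in codimension one over both factors. By purity of the branch locus and simple connectedness of $S$, it is the graph of an automorphism $g$.

Such a $g$ satisfies $p\circ g=p$ and $g^*\sigma=\pm\sigma$. It therefore acts trivially on $M$ and by $\pm1$ on $T(S)$. The sign $-1$ would force $M^\vee/M$ to be killed by $2$, contrary to Lemma \ref{lem:M}(2). So $g$ acts trivially on $H^2(S,\ZZ)$, and $g=1$.
\end{proof}

\subsection{A one-parameter family}\label{subsec:family}
Put $X_0=S^{[n]}$, $Y=S^{(n)}$ and $P=\PP^n\times\PP^n$. The product map of $X_0$ is the Hilbert-Chow morphism followed by the finite map
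\[
\varphi:Y\to P,\qquad z\mapsto(s_*z,t_*z).
\]
Let $\Delta_1$, respectively $\Delta_2$, be the divisor in $P$ where the first, respectively the second, cycle on $\PP^1$ is not reduced. The preimage $R_1=\varphi^{-1}(\Delta_1)$ is the image of $(S\times_{s}S)\times S^{(n-2)}$, where $S\times_sS$ is the fibre square of $s$. As $s$ is flat with integral fibres, $S\times_sS$ and $R_1$ are irreducible.

Let $E\subset X_0$ be the exceptional divisor, $\ell\cong\PP^1$ a general fibre of $E$ over its image in $Y$, and $\sigma_0$ the symplectic form on $X_0$ induced by $\sigma$. The class $[E]\in H^1(X_0,\Omega^1)$ is orthogonal to $M$. Hence there is a disc $T\subset\Def(X_0,M)$, with coordinate $\epsilon$, whose Kodaira-Spencer class corresponds to $[E]$ under $\sigma_0$. We shrink $T$ whenever needed. Let $\cX\to T$ be the corresponding family and extend $\sigma_0$ to a holomorphic family of symplectic forms $\sigma_\epsilon$. Since $E\cdot\ell=-2$, we have
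\begin{equation}\label{eq:period}
\int_\ell\sigma_\epsilon=c_0\,\epsilon+O(\epsilon^2),\qquad c_0\neq0 .
\end{equation}
Both fibrations extend to $\cX$. We write
\[
\cX\longrightarrow\cY\xrightarrow{\ \Phi\ }P\times T
\]
for the Stein factorization of the product map.

\begin{lemma}\label{lem:first}
The space $\cY$ is flat over $T$ with central fibre $Y$. After a change of coordinates on the two factors of $P$, depending holomorphically on $\epsilon$, the family $(\cY,\Phi)$ is isomorphic modulo $\epsilon^2$ to the constant family $(Y,\varphi)$.
\end{lemma}
\begin{proof}
The variety $Y$ has rational singularities, so the first higher direct image of $\cO_{X_0}$ on $P$ vanishes. By Nakayama's lemma the same holds for $\cO_\cX$ on $P\times T$. It follows that $\cO_\cY/\epsilon\cO_\cY=\cO_Y$. Flatness holds because $\epsilon$ is not a zero divisor in $\cO_\cY$.

Let $Y^\circ=X_0\setminus E$, an open subset of $Y$ with complement of codimension two. The class $[E]$ restricts to zero in $H^1(Y^\circ,\Omega^1)$, so the first-order deformation is trivial over $Y^\circ$. The sheaf $\cO_\cY/\epsilon^2\cO_\cY$ is an extension of $\cO_Y$ by $\cO_Y$. Since $Y$ is normal, this sheaf is the direct image of its restriction to $Y^\circ$. So the trivialization extends over $Y$.

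As $H^1(Y,\cO_Y)=0$, the two line bundles are also constant modulo $\epsilon^2$. Each has an $(n+1)$-dimensional space of sections on $Y$. Hence each map to $\PP^n$ is, modulo $\epsilon^2$, the constant map followed by a matrix $1+\epsilon A$. Compose it with $\exp(-\epsilon A)$.
\end{proof}

Let $b\in\Delta_1$ be general. Every $y\in\varphi^{-1}(b)$ is a reduced cycle, $p$ is \'etale at its points, and exactly two of its points lie in the same fibre of $s$. Near $y$, the map $\varphi$ is the product of $(a,a')\mapsto(a+a',aa')$ with an identity map. Consequently $\varphi^{-1}(b)$ has $N/2$ points, and at each of them $\Phi$ is a double cover branched along a smooth hypersurface germ
\[
\cB_y\subset(P\times T,(b,0)),
\]
which meets $\{\epsilon=0\}$ transversally along $\Delta_1$. The rest of the section proves the following result.

\begin{theorem}\label{thm:branch}
Let $b\in\Delta_1$ be general and $y,y'\in\varphi^{-1}(b)$. If $\cB_y=\cB_{y'}$, then $y'\in Iy$.
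\end{theorem}

\subsection{Local models}\label{subsec:models}
\begin{definition}
A cycle $z\in Y$ is \emph{mild} if
\begin{enumerate}
\item at each point of $z$, the map $p$ is \'etale and the functions $s,t$ are finite;
\item $z$ is reduced, or has one double point and is reduced elsewhere;
\item all multiplicities of $s_*z$ and $t_*z$ are at most $3$.
\end{enumerate}
\end{definition}

At a mild cycle $z$ we use weighted coordinates. Near a point $x$ of $z$, the functions $a=s-s(x)$ and $b=t-t(x)$ are coordinates on $S$. A simple point of $z$ contributes these two coordinates, with weight $1$. If $x$ is a double point, let $(a,b)$ and $(a',b')$ be the coordinates of two points near $x$. Then $x$ contributes
\[
\bar a=\tfrac12(a+a'),\qquad \bar b=\tfrac12(b+b')
\]
with weight $1$, and
\[
\alpha=(a-a')^2,\qquad\beta=(b-b')^2,\qquad\gamma=(a-a')(b-b')
\]
with weight $2$. In this case $Y$ is locally the hypersurface $\gamma^2=\alpha\beta$.

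On $P$, a point of $s_*z$ or $t_*z$ of multiplicity $m$ contributes the elementary symmetric functions of the displacements of $m$ nearby points, with weights $1,\dots,m$. These coordinates depend only on $\varphi(z)$. The map $\varphi$ is now given by a weighted homogeneous polynomial map $\psi_z$, which does not involve $\gamma$.

\begin{lemma}\label{lem:local}
After multiplying $\epsilon$ by a nonzero constant, the following holds for every mild $z$. The coordinates above extend to functions on $\cY$ near $z$ in such a way that
\[
\Phi=(\psi_z+O(\epsilon^2),\ \epsilon).
\]
If $z$ is reduced, these functions and $\epsilon$ are local coordinates on $\cY$. If $z$ has a double point $x$, they identify $\cY$ locally with a hypersurface
\[
\gamma^2=\alpha\beta-\epsilon^2h,\qquad\text{where } h \text{ is holomorphic and } h(z)=j(x)^2 .
\]
\end{lemma}
\begin{proof}
Extend the coordinates modulo $\epsilon^2$ by the trivialization of Lemma \ref{lem:first}, and then lift them arbitrarily. This proves everything except the value of $h(z)$.

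To compute it, set all coordinates of weight $1$ equal to zero. We get a family of surfaces $\overline\Sigma\subset\cY$ over $T$. By the Morse lemma with parameters, after a change of $\alpha,\beta,\gamma$ which is the identity for $\epsilon=0$, its equation is
\[
\gamma^2=\alpha\beta-c(\epsilon),\qquad c(\epsilon)=h(z)\epsilon^2+O(\epsilon^3).
\]
We restrict it to a Milnor ball. Its preimage $\Sigma\subset\cX$ is a smooth family whose central fibre is the minimal resolution of $\overline\Sigma_0$. In particular $H_2(\Sigma_\epsilon,\ZZ)=\ZZ[\ell]$.

Let $\epsilon\neq0$ be small. A compact curve in $\Sigma_\epsilon$ would be homologous to a nonzero multiple of $\ell$, and $\sigma_\epsilon$ would integrate to zero on it. This is excluded by \eqref{eq:period}. So $\cX\to\cY$ is an isomorphism over $\overline\Sigma_\epsilon$. It follows that $c(\epsilon)\neq0$ and that $\pm[\ell]$ is the class of the vanishing sphere.

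By normality of $\overline\Sigma$, there is a holomorphic function $u$ on it with
\[
\sigma_\epsilon|_{\Sigma_\epsilon}=u\,\frac{d\alpha\wedge d\beta}{\gamma}.
\]
On $\overline\Sigma_0$ we have $(a',b')=(-a,-b)$. Hence $d\alpha\wedge d\beta/\gamma=16\,da\wedge db$, whereas $\sigma_0$ has leading term $2\,da\wedge db/j(x)$. Thus $u(z)=1/(8j(x))$. Let $c_1$ be the integral of $d\alpha\wedge d\beta/\gamma$ over the vanishing sphere of $\gamma^2=\alpha\beta-1$. Rescaling $\alpha,\beta,\gamma$ by $\sqrt{c(\epsilon)}$ gives
\[
\int_\ell\sigma_\epsilon=\pm\Big(\frac{c_1}{8j(x)}+o(1)\Big)\sqrt{c(\epsilon)}.
\]
Comparing with \eqref{eq:period}, we find $c_1^2\,h(z)=64\,c_0^2\,j(x)^2$. So $h(z)/j(x)^2$ is a nonzero constant independent of $z$, and we absorb it into $\epsilon$.
\end{proof}

Give $\epsilon$ the weight $2$. The \emph{model} of $\Phi$ at a mild cycle $z$ is the finite weighted homogeneous map
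\[
\Psi_z=(\psi_z,\epsilon):\cY_z\longrightarrow\CC^{2n}\times\CC,
\]
where
\[
\cY_z=\begin{cases}\CC^{2n}\times\CC & \text{if $z$ is reduced},\\
\{\gamma^2=\alpha\beta-\epsilon^2j(x)^2\}\subset\CC^{2n+1}\times\CC & \text{if $z$ has a double point $x$}.\end{cases}
\]
Let $\cR\subset\cY$ and $\cR_z\subset\cY_z$ be the loci where $\Phi$ and $\Psi_z$ are not local isomorphisms. Each is locally the zero set of a Jacobian determinant.

The components of $\psi_z$ have weight at most $3$, while $\epsilon^2$ has weight $4$. By Lemma \ref{lem:local}, the equation of $\cY_z$, the components of $\Psi_z$ and the Jacobian defining $\cR_z$ are therefore the parts of lowest weight of the corresponding functions for $\cY$, $\Phi$ and $\cR$.

\subsection{Coincident branch divisors}
The set $\cR$ has dimension $2n$ and its central fibre has dimension $2n-1$. Let
\[
\cZ\subset\cR\times_{P\times T}\cR
\]
be the union of the irreducible components of dimension $2n$. Its central fibre $\cZ_0\subset Y\times_PY$ is a projective algebraic set of pure dimension $2n-1$. Each component of $\cZ_0$ maps finitely onto a prime divisor of $P$, and we say that it \emph{lies over} this divisor.

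We study $\cZ$ through weighted tangent cones. Let $\CC^*$ act on $\CC^k$ with positive weights, and let $A$ be an analytic germ at $0$ of pure dimension $m$. Define $\cD(A)$ to be the closure of
\[
\{(x,\lambda)\in\CC^k\times\CC^*:\lambda\cdot x\in A\}
\]
in a neighbourhood of $\CC^k\times\{0\}$, and let $C(A)$ be its fibre over $\lambda=0$. The set $\cD(A)$ is analytic of pure dimension $m+1$, so $C(A)$ is a weighted cone of pure dimension $m$. If a function vanishes on $A$, then its part of lowest weight vanishes on $C(A)$.

\begin{lemma}\label{lem:cone}
Let $(z,z')\in\cZ_0$ with $z$ and $z'$ mild, and take cones at this point. Then
\begin{enumerate}
\item $C(\cZ)$ is a nonempty subset of $\cR_z\times_{\CC^{2n}\times\CC}\cR_{z'}$ of pure dimension $2n$;
\item $C(\cZ)\cap\{\epsilon=0\}=C(\cZ_0)$ as sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the last paragraph of Subsection \ref{subsec:models}. For (2), every component of $H=\cD(\cZ)\cap\{\epsilon=0\}$ has dimension at least $2n$. By (1), the set $H\cap\{\lambda=0\}$ is finite over $\cR_z\cap\{\epsilon=0\}$, which has dimension $2n-1$. So no component of $H$ is contained in $\{\lambda=0\}$. Hence $H=\cD(\cZ_0)$.
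\end{proof}

We apply this lemma twice. A collision of the two points which lie in the same fibre of $s$ shows that a branch divisor determines these two points, up to $I$.

\begin{proposition}\label{prop:two}
Let $Z$ be a component of $\cZ_0$ lying over $\Delta_1$. There are $g\in I$ and a component $Z'$ of $S^{(n-2)}\times_{\PP^{n-2}\times\PP^{n-2}}S^{(n-2)}$, of dimension $2n-4$, such that
\begin{equation}\label{eq:Z}
Z=\big\{\big(y_1+y_2+r,\ g(y_1+y_2+r')\big)\ :\ s(y_1)=s(y_2),\ (r,r')\in Z'\big\}.
\end{equation}
\end{proposition}
\begin{proof}
Since $R_1$ is irreducible, the first projection maps $Z$ onto $R_1$. So we can choose $(z,z')\in Z$ with
\[
z=2x+x_3+\dots+x_n,
\]
where $(x,x_3,\dots,x_n)\in S^{n-1}$ is general. Every cycle in the fibre of $\varphi$ through $z$ is then mild.

Each of $s_*z$ and $t_*z$ has exactly one double point. The functions $\alpha$ and $\beta$ are the corresponding discriminants, so we may regard them as functions on the target $\CC^{2n}$. The model $\Psi_z$ is a double cover, with
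\[
\cR_z=\{\gamma=0\},\qquad\Psi_z(\cR_z)=\{\alpha\beta=\epsilon^2j(x)^2\}.
\]
This hypersurface is irreducible, so by Lemma \ref{lem:cone}(1) it is contained in $\Psi_{z'}(\cR_{z'})$. If $z'$ were reduced, we would have $\Psi_{z'}(\cR_{z'})=\{\alpha\beta=0\}$, which is impossible since $j(x)\neq0$. Hence $z'$ has a double point $x'$. It satisfies $p(x')=p(x)$, and comparing the two hypersurfaces gives $j(x')^2=j(x)^2$. By Lemma \ref{lem:bracket}, $x'=gx$ for some $g\in I$.

Let $(y,y')\in Z$ be close to $(z,z')$. As $\varphi(y)\in\Delta_1$, the two points $y_1,y_2$ of $y$ near $x$ lie in the same fibre of $s$. The two points of $y'$ near $gx$ lie in that fibre as well, and $t$ takes the values $t(y_1),t(y_2)$ on them. Since $p$ is injective near $gx$, they are $gy_1$ and $gy_2$. Thus a nonempty open subset of $Z$, and hence all of $Z$, lies in the image of the finite map
\[
(S\times_sS)\times\big(S^{(n-2)}\times_{\PP^{n-2}\times\PP^{n-2}}S^{(n-2)}\big)\longrightarrow Y\times Y
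\]
given by the formula in \eqref{eq:Z}. The source has dimension $3+(2n-4)=\dim Z$ and its first factor is irreducible. The assertion follows.
\end{proof}

A collision of one of these two points with a third point determines the rest of the cycle.

\begin{proposition}\label{prop:three}
In Proposition \ref{prop:two}, the component $Z'$ is the diagonal.
\end{proposition}
\begin{proof}
Suppose not, so that $n\geq3$. Take a general $(r,r')\in Z'$. The cycles $r$ and $r'$ are distinct and reduced, so there is a point $x$ of $r$ which does not belong to $r'$. Let $x_1$ be a general point of the fibre of $s$ through $x$, and put
\[
z=x_1+x+r,\qquad z'=g(x_1+x+r').
\]
Then $(z,z')\in Z$. The cycle $z$ has the double point $x$, while $z'$ is reduced. The only multiple point of $s_*z$ is $s(x)$, with multiplicity $3$. The only multiple point of $t_*z$ is $t(x)$, with multiplicity $2$. The map $p$ is \'etale at $x_1$ because $B$ contains no line of a ruling, and at the points of $r$ and $r'$ by generality. So $z$ and $z'$ are mild.

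We single out two linear functions of weight $1$. At $z$, let $a_1$ be the $s$-coordinate attached to $x_1$ and put
\[
\xi=2(a_1-\bar a).
\]
The cycle $z'$ has two points over $t(x)$, and $gx$ is one of them. Let $\eta$ be the $t$-coordinate attached to $gx$ minus the $t$-coordinate attached to the other. Both $\beta$ and $\eta^2$ are the discriminant at $t(x)$, so $\eta^2=\beta$ on the fibre product of the two models.

\medskip
\noindent{\it Step 1: The function $\beta(\gamma-\xi\eta)$ vanishes on $C(\cZ_0)$.}
As it is weighted homogeneous, it is enough to show that it vanishes near $(z,z')$ on each component $Z_1$ of $\cZ_0$ through this point. Near $z$, the map $\varphi$ is a local isomorphism away from the preimage of $\Delta_1\cup\Delta_2$. So $Z_1$ lies over $\Delta_1$ or $\Delta_2$. In the second case $\beta=0$ on $Z_1$.

In the first case apply Proposition \ref{prop:two} to $Z_1$, obtaining an element $g_1\in I$. For $(y,y')\in Z_1$ near $(z,z')$, the cycle $y$ contains $y_1+y_2$ with $s(y_1)=s(y_2)$, and $y'$ contains $g_1y_1+g_1y_2$. Each of $y_1,y_2$ is close to $x_1$ or to $x$. They are not close to the same one, because $z'$ is reduced. Say $y_1$ is close to $x_1$ and $y_2$ is close to $x$. The only point of $z'$ over $t(x_1)$ is $gx_1$, so $g_1=g$. Let $y_3$ be the other point of $y$ near $x$. Then
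\[
\xi=s(y_2)-s(y_3),\qquad\eta=t(y_2)-t(y_3),
\]
and therefore $\gamma=\xi\eta$.

\medskip
\noindent{\it Step 2: The same function does not vanish on $C(\cZ)\cap\{\epsilon=0\}$.}
Up to an automorphism of the target, $\Psi_z$ forgets $\gamma$ and replaces $(a_1,\bar a,\alpha)$ by the coefficients of the cubic polynomial
\[
(w-a_1)\big((w-\bar a)^2-\alpha/4\big)
\]
in a variable $w$. Its Jacobian is a nonzero constant times $\gamma(\alpha-\xi^2)$. Hence $\cR_z$ has two irreducible components,
\[
\{\gamma=0\}\qquad\text{and}\qquad A=\{\alpha=\xi^2\}.
\]
Since $z'$ is reduced, $\Psi_{z'}(\cR_{z'})$ is the locus where $\beta=0$ or the cubic has a multiple root. Neither condition holds at a general point of $\{\gamma=0\}$. By Lemma \ref{lem:cone}(1), the cone $C(\cZ)$ therefore maps to $A$. Recording $\eta$ as well, we get a finite map
\[
C(\cZ)\longrightarrow\widetilde A:=\{\eta^2=\beta\}\subset A\times\CC .
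\]
The variety $\widetilde A$ is the product of an affine space with the hypersurface
\[
\gamma^2=\xi^2\eta^2-\epsilon^2j(x)^2 .
\]
The right side is not a square, so $\widetilde A$ is irreducible. It has dimension $2n$, so the finite map is surjective. In particular $C(\cZ)$ contains a point with
\[
\epsilon=0,\qquad\xi=\eta=1,\qquad\gamma=-1,
\]
and there $\beta(\gamma-\xi\eta)=-2$.

\medskip
The two steps contradict Lemma \ref{lem:cone}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:branch}}
The germs of $\cR$ at $y$ and $y'$ map isomorphically onto $\cB_y$ and $\cB_{y'}$. If these coincide, then $\cR\times_{P\times T}\cR$ has dimension $2n$ at $(y,y')$, so $(y,y')\in\cZ_0$. Since $b$ is general in $\Delta_1$, any component of $\cZ_0$ through $(y,y')$ lies over $\Delta_1$. By Propositions \ref{prop:two} and \ref{prop:three}, it is the graph of some $g\in I$ acting on $R_1$. Hence $y'=gy$.\qed

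\section{Proof of Theorem \ref{thm:main}}
We keep the notation of Section \ref{sec:branch}. Theorem \ref{thm:branch} will provide one reflection in the monodromy group, and the monodromy of the Hilbert scheme will provide enough conjugates of it.

\subsection{The monodromy of the Hilbert scheme}
Fix a general base point $(s_1+\dots+s_n,\ t_1+\dots+t_n)\in P$. Let $F$ be the fibre of $\varphi$ over it, and let $G_0\subset\fS(F)$ be the monodromy group of $\varphi$. Put $F_{ik}=p^{-1}(s_i,t_k)$. An element of $F$ consists of a permutation $\tau\in\fS_n$ and a point of $F_{i\tau(i)}$ for each $i$.

Two elements $w,w'\in F$ are called \emph{adjacent} if their permutations differ by a transposition and they have $n-2$ points in common. The group $I$ acts freely on $F$, commutes with $G_0$ and does not change $\tau$. For adjacent $w,w'$ we put
\[
\rho_{w,w'}=\prod_{g\in I}(gw\ \ gw')\in\fS(F).
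\]
This is a transposition if $d\geq3$, and a product of two disjoint transpositions if $d=2$.

\begin{lemma}\label{lem:group}
The elements $\rho_{w,w'}$ are all conjugate under $G_0$. They generate a subgroup of $\fS(F)$ which is $G_{n,d}$ as a permutation group.
\end{lemma}
\begin{proof}
Let $H_{ik}\subset\fS(F_{ik})$ be the monodromy group of $p$. It is transitive, and it is normally generated by meridians around the components of $B$, since $\PP^1\times\PP^1$ is simply connected. In the space $(\PP^1)^{2n}$ of ordered tuples, consider the divisors $\{(s_i,t_k)\in B\}$. Because $B$ contains no line of a ruling, no two of them share a component. A meridian around a component of the divisor with index $(i,k)$ thus acts on $F_{ik}$ as a meridian of $B$, and trivially on the other sets $F_{i'k'}$. The fundamental group of the complement of these divisors and of the diagonals surjects onto $H_{ik}$. Taking conjugates, we see that $G_0$ contains the image of $\prod_{i,k}H_{ik}$.

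The group $G_0$ also realizes all permutations of the $s_i$ and of the $t_k$. These act transitively on the pairs $(\tau,\tau')$ which differ by a transposition. For fixed $(\tau,\tau')$, an adjacent pair is a choice of one point in each of $n+2$ different sets $F_{ik}$, and $\prod H_{ik}$ is transitive on these choices. This proves the first assertion.

The adjacency graph on $F$ is connected. Indeed, transpositions generate $\fS_n$, and by applying the same transposition twice we can change the two affected points arbitrarily while keeping $\tau$. For $d\geq3$, the transpositions along the edges of a connected graph generate $\fS(F)$.

For $d=2$, identify $F$ with $\{\pm e_1,\dots,\pm e_m\}$, where $m=N/2$, so that $\iota$ acts by $-1$. Then $\rho_{w,w'}$ is the reflection in the root $w-w'$ of $D_m$. By connectedness these roots span the root lattice $D_m$. Their orbit under the group they generate is a simply laced root system with this root lattice, so it is the whole root system. Hence the group is $W(D_m)$.
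\end{proof}

\subsection{An upper bound for pairing two}
\begin{lemma}\label{lem:upper}
Let $d=2$. The monodromy group of a very general member $X$ of $\Def(X_0,M)$ is contained in a conjugate of $W(D_{N/2})$.
\end{lemma}
\begin{proof}
We first deform $\iota$. By \cite[Theorem 2.2]{Nam01}, the morphism $X_0\to Y$ extends to a morphism of Kuranishi families over a finite map $\nu:\Def(X_0)\to\Def(Y)$. By \cite[Theorem 1.4]{Mar10}, $\nu$ is the quotient by the involution which the reflection $R_E$ in $[E]$ induces on periods. Neither $X_0$ nor $Y$ has nonzero vector fields, so both families are universal, and $\iota$ acts on them compatibly with $\nu$.

On $M^\perp\otimes\QQ=T(S)_\QQ\oplus\QQ[E]$, the involution $\iota$ acts as $-R_E$. So $\iota$ and $R_E$ induce the same map on $\Def(X_0,M)$, and $\iota$ fixes $\nu(\Def(X_0,M))$ pointwise. It therefore acts fibrewise on the pullback $\cY'\to\Def(X_0,M)$ of the Kuranishi family of $Y$. The two fibrations factor through $\cY'$ by the rigidity lemma. Since $H^1(Y,\cO_Y)=0$, the involution preserves their line bundles on nearby fibres. It thus acts on $P$ by a holomorphic family of projective transformations of order at most two. The member at the origin is the identity, hence so is every member.

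On a very general $X$ the class $f_1+f_2$ is ample, so the product map is finite and $X$ equals the corresponding fibre of $\cY'$. We obtain an involution $\iota$ of $X$ over $P$. It is anti-symplectic, as it is on the central fibre. Its fixed locus is therefore Lagrangian, of codimension $n\geq2$.

The monodromy group commutes with $\iota$, so it consists of signed permutations of $N/2$ letters. It is generated by meridians around the components of the branch divisor. The cycles of such a meridian correspond to the points of $X$ over a general point of the component, and $\iota$ permutes these points freely. So the cycles occur in pairs of equal length, and the meridian is even in $\fS_N$. The signed permutations which are even in $\fS_N$ form $W(D_{N/2})$.
\end{proof}

\subsection{End of proof}
Let $b\in\Delta_1$ be general, and choose the base point close to $b$. Take local coordinates $(\alpha,\zeta)$ on $P$ at $b$, where $\alpha$ is a local equation of $\Delta_1$ and $\zeta$ includes coordinates on the second factor $\PP^n$. For $y\in\varphi^{-1}(b)$, the germ $\cB_y$ is a graph $\alpha=\theta_y(\zeta,\epsilon)$. By Theorem \ref{thm:branch}, the function $\theta_y-\theta_{y'}$ is not identically zero when $y'\notin Iy$.

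Fix a small $\epsilon\neq0$ for which none of these functions vanishes identically in $\zeta$. Let $G_\epsilon$ be the monodromy group of the pair on $\cX_\epsilon$. It contains $G_0$ by Lemma \ref{lem:generic}(1). Let $G'_\epsilon\subset G_\epsilon$ be the monodromy group of the restriction of $\pi_1$ to a general fibre of $\pi_2$. This is a normal subgroup, because the complement of the branch locus is a fibre bundle over a Zariski open subset of the second factor $\PP^n$.

Fix $y$ and a general $\zeta$. Over the disc with coordinate $\alpha$, the variety $\cX_\epsilon$ consists of $N/2$ double covers, one for each $y'\in\varphi^{-1}(b)$, branched at $\theta_{y'}(\zeta,\epsilon)$. The two sheets of the cover indexed by $y$ are adjacent elements $w,w'\in F$. Those of the cover indexed by $gy$ are $gw,gw'$. A loop in the disc which encloses exactly the branch points indexed by $Iy$ has monodromy $\rho_{w,w'}$. The disc lies in a fibre of the second projection of $P$, so $\rho_{w,w'}\in G'_\epsilon$. By normality and Lemma \ref{lem:group},
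\[
G_{n,d}\subset G'_\epsilon\subset G_\epsilon .
\]

The moduli space $\mathfrak N$ from the proof of Theorem \ref{thm:lattice} is connected. By Lemma \ref{lem:generic}, the generic group is the same at all its points and contains $G_{n,d}$. For $d\geq3$ it is therefore $\fS_N$. For $d=2$ it is $W(D_{N/2})$ by Lemma \ref{lem:upper}. Since every split pair belongs to such a space $\mathfrak N$, this proves the first assertion of Theorem \ref{thm:main}.

For the second assertion, apply Lemma \ref{lem:generic} with $V=\PP^n$. The parameter space is the set of points of $\mathfrak N\times\PP^n$ for which the corresponding fibre of the second projection of $P$ is not contained in the set of critical values. It is the complement of a nowhere dense analytic subset, so it is connected. Its generic group contains $G'_\epsilon\supset G_{n,d}$ and is contained in the generic group of the product map. Hence it equals $G_{n,d}$. The roles of $\pi_1$ and $\pi_2$ can be exchanged, and Theorem \ref{thm:main} follows.\qed

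\medskip
It remains to deduce Corollary \ref{cor:four}. By Lemma \ref{lem:M}(3), every pair with $n=2$ and $d\in\{2,3\}$ is split. Pairs with $d=3$ exist by Example \ref{ex:hilb}, and for them $N=18$. Double EPW quartics form a $19$-dimensional family of pairs with $d=2$ and $N=8$ \cite{IKKR17}, so a general one is general in its deformation space. Theorem \ref{thm:main} gives $\fS_{18}$ and $W(D_4)$ respectively.\qed

\begin{thebibliography}{99}

\bibitem{BHT15}
A.~Bayer, B.~Hassett, and Y.~Tschinkel.
Mori cones of holomorphic symplectic varieties of $K3$ type.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 48:941--950, 2015.

\bibitem{BR17}
C.~Bonnaf\'e and R.~Rouquier.
Cherednik algebras and Calogero-Moser cells.
arXiv:1708.09764.

\bibitem{EHKMPS26}
P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry, and S.~Schreieder.
Open problems in algebraic geometry arising from AI-assisted exploration.
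In \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{GM88}
M.~Goresky and R.~MacPherson.
\emph{Stratified Morse theory}.
Springer, 1988.

\bibitem{Har79}
J.~Harris.
Galois groups of enumerative problems.
\emph{Duke Math. J.}, 46:685--724, 1979.

\bibitem{HS26}
M.~Hartlieb and S.~Shah.
Equivalences via twisted hyperholomorphic sheaves from transverse Lagrangian fibrations.
arXiv:2608.13403.

\bibitem{Hit12}
N.~Hitchin.
Deformations of holomorphic Poisson manifolds.
\emph{Mosc. Math. J.}, 12:567--591, 2012.

\bibitem{Huy16}
D.~Huybrechts.
\emph{Lectures on $K3$ surfaces}.
Cambridge University Press, 2016.

\bibitem{IKKR17}
A.~Iliev, G.~Kapustka, M.~Kapustka, and K.~Ranestad.
Hyper-K\"ahler fourfolds and Kummer surfaces.
\emph{Proc. Lond. Math. Soc. (3)}, 115:1276--1316, 2017.

\bibitem{Jam68}
D.~G. James.
On Witt's theorem for unimodular quadratic forms.
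\emph{Pacific J. Math.}, 26:303--316, 1968.

\bibitem{KK23}
G.~Kapustka and M.~Kapustka.
Constructions of derived equivalent hyper-K\"ahler fourfolds.
arXiv:2312.14543.

\bibitem{Mar10}
E.~Markman.
Modular Galois covers associated to symplectic resolutions of singularities.
\emph{J. Reine Angew. Math.}, 644:189--220, 2010.

\bibitem{Mar11}
E.~Markman.
A survey of Torelli and monodromy results for holomorphic-symplectic varieties.
In \emph{Complex and differential geometry}, Springer Proc. Math. 8, pages 257--322, 2011.

\bibitem{Mar14}
E.~Markman.
Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type.
In \emph{Algebraic and complex geometry}, Springer Proc. Math. Stat. 71, pages 241--283, 2014.

\bibitem{Mat16}
D.~Matsushita.
On deformations of Lagrangian fibrations.
In \emph{$K3$ surfaces and their moduli}, Progr. Math. 315, pages 237--243, 2016.

\bibitem{Mat17}
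D.~Matsushita.
On isotropic divisors on irreducible symplectic manifolds.
In \emph{Higher dimensional algebraic geometry}, Adv. Stud. Pure Math. 74, pages 291--312, 2017.

\bibitem{Nam01}
Y.~Namikawa.
Deformation theory of singular symplectic $n$-folds.
\emph{Math. Ann.}, 319:597--623, 2001.

\bibitem{Wie16}
B.~Wieneck.
On polarization types of Lagrangian fibrations.
\emph{Manuscripta Math.}, 151:305--327, 2016.

\bibitem{Wil98}
G.~Wilson.
Collisions of Calogero-Moser particles and an adelic Grassmannian.
\emph{Invent. Math.}, 133:1--41, 1998.

\bibitem{Zha25}
R.~Zhang.
A twisted derived category of hyper-K\"ahler varieties of $K3^{[n]}$-type.
arXiv preprint, February 2025.

\end{thebibliography}
\end{document}
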